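# The Finite Satisfiability Problem for the Two-Way Graded μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the existence of a finite model is decidable, and ExpTime-complete, for the modal μ-calculus with converse and counting. The proof combines a rewiring argument for labelled graphs with a Ramsey argument for linear equations over ordered data. As an application we decide whether a regular tree language contains a periodic tree.

## 1. Introduction

Satisfiability for modal fixed-point logics is usually decided on trees. One unravels a model, runs an automaton on the result and, if a finite model is wanted, folds a regular tree back into a graph. The last step fails once formulae can follow edges backwards. A satisfiable formula may then have only infinite models, and finite satisfiability becomes a separate problem.

Finiteness enters in two ways. The first is through counting. In a finite graph, the number of edges leaving one class of vertices for another equals the number arriving there. For logics without fixed points, the resulting linear constraints settle the problem, as shown by Lutz, Sattler, and Tendera [LST05] and by Pratt-Hartmann [Pra07].

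The second is through fixed points. In a finite graph, an infinite path yields a cycle, and a cycle can be followed in both directions. For the two-way μ-calculus without counting, this was dealt with by Bojańczyk [Boj02]. Bárány and Bojańczyk [BB12] extended the result to guarded fixed-point logic.

When both features are present, satisfiability over arbitrary structures is ExpTime-complete [BLMV08]. To our knowledge, the finite case has remained open even for propositional dynamic logic with converse and counting. Jung, Lutz, and Zeume [JLZ20] decide related logics with restrictions on the Kleene star. Bednarczyk and Kieroński [BK22] reduce finite query entailment for the description logic ZIQ to its finite satisfiability problem, which they leave open.

In this article we solve the problem for the full calculus. Our first step resembles an idea from Blumensath's work on the expansion problem for tree algebras [Blu26, Section 5.2]. From a positional winning strategy he obtains a labelling of a tree such that edges can be redirected between suitable vertices with equal labels without changing the value of the tree. A condition on all branches is thereby turned into a licence to *rewire*.

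Two things change in our setting. A rewiring must now preserve incoming edges as well, which leads to a system of linear equations. Furthermore, our labels contain numbers on which we have no bound, so this system is infinite. But the numbers are only ever compared by size, and a Ramsey argument reduces the system to finitely many finite ones.

The article is organised as follows. Section 2 introduces the logic and Section 3 the labellings. In Section 4 we translate the problem into linear equations. Section 5 contains three lemmas on invariant orders and averages, which we use in Section 6 to solve these equations. Section 7 collects the consequences. Our contributions are the following.

- Finite satisfiability for the two-way graded μ-calculus is ExpTime-complete, with numbers written in binary (Theorem 7.1). This includes knowledge bases of ZIQ (Corollary 7.2).
- Non-negative rational solvability is decidable for homogeneous linear systems indexed by tuples of ordered data, in the sense of Section 4 (Theorem 6.6).
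- It is decidable whether a formula of monadic second-order logic holds in some periodic labelling of a free group (Corollary 7.4).

## 2. The logic

For $n<\omega$ we write $[n]:=\{0,\dots,n-1\}$.

**Definition 2.1.**

(a) A *transition system* is a structure $\mathfrak S=\langle S,(E_a)_{a\in A},(P_b)_{b\in B}\rangle$ with finitely many binary relations $E_a$ and unary predicates $P_b$. A *role* is a symbol $a$ or $a^-$ with $a\in A$, where $E_{a^-}$ denotes the converse of $E_a$.

(b) The *colour* of a pair $\langle u,v\rangle$ is the set $c$ of all roles $r$ with $\langle u,v\rangle\in E_r$. We write $c^-$ for the colour of $\langle v,u\rangle$. If $c\neq\emptyset$, we call $v$ a *neighbour* of $u$. A vertex may be its own neighbour.

(c) A *guard* $\gamma$ is a boolean combination of roles. A neighbour $v$ of $u$ is a *$\gamma$-neighbour* if the colour of $\langle u,v\rangle$ satisfies $\gamma$.

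(d) The *atomic formulae* are $\mathrm{true}$, $P_b$, and $\mathrm{loop}_a$. The last one holds at $v$ if $\langle v,v\rangle\in E_a$. Formulae are built from atomic formulae, their negations, and variables by means of
$$\varphi\wedge\psi,\qquad \varphi\vee\psi,\qquad \langle\gamma\rangle_n\varphi,\qquad [\gamma]_n\varphi,\qquad \mu X.\varphi,\qquad \nu X.\varphi .$$
Here $\langle\gamma\rangle_n\varphi$ states that more than $n$ of the $\gamma$-neighbours satisfy $\varphi$, and $[\gamma]_n\varphi$ that at most $n$ of them violate it. Formulae of these two forms are called *modal*.

We assume that every variable has a single binding subformula. When measuring size, we write numbers in binary and count identical subformulae once. We abbreviate $\nu X.(\varphi\wedge[\mathrm{true}]_0X)$ by $\Box^*\varphi$. It states that $\varphi$ holds throughout the current connected component.

**Example.** The formulae
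$$[a^-]_0\mathrm{false}\wedge\Box^*\bigl(\langle a\rangle_0\mathrm{true}\wedge[a^-]_1\mathrm{false}\bigr)
\qquad\text{and}\qquad
\Box^*\bigl(\langle a\rangle_0\mathrm{true}\wedge\mu Y.[a^-]_0Y\bigr)$$
both hold at the first vertex of an infinite path. Neither has a finite model. For the first, count the edges. The second requires an infinite path and forbids cycles.

We will also allow a few vertices to be named.

**Definition 2.2.** A *specification* consists of a signature, closed formulae $\varphi_1,\dots,\varphi_m$ with $m\ge1$, and a quantifier-free first-order formula $\delta(x_1,\dots,x_m)$, which may use equality. A *model* is a transition system with vertices $v_1,\dots,v_m$ such that $\delta(\bar v)$ holds and every $\varphi_i$ holds at $v_i$.

**Finite Satisfiability Problem.** *Given a specification, does it have a finite model?*

Fix a specification and let $\Phi$ be the set of subformulae of $\varphi_1,\dots,\varphi_m$. We use the standard evaluation game (see [EJ91], and [KSV02] for counting). Its positions are the pairs $\langle v,\psi\rangle\in S\times\Phi$, and the moves are as follows.

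- At an atomic or negated atomic formula the game ends, and Eve wins if the formula holds at $v$.
- Eve resolves disjunctions and Adam conjunctions.
- From a fixed-point formula the game passes to its body, and from a variable to its binding formula.
- At $\langle\gamma\rangle_n\chi$, Eve chooses a set of $n+1$ $\gamma$-neighbours of $v$. At $[\gamma]_n\chi$, she chooses a set of $\gamma$-neighbours omitting at most $n$ of them. In both cases Adam picks an element $w$ of the set, and the game continues at $\langle w,\chi\rangle$.

A player who cannot move loses. There is a priority function $\Omega:\Phi\to[d]$, with $d$ linear in $|\Phi|$, such that Eve wins an infinite play if the least priority seen infinitely often is even. The formula $\varphi_i$ holds at $v$ if, and only if, Eve wins from $\langle v,\varphi_i\rangle$. She has a single positional strategy that wins from all her winning positions.

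## 3. Labellings and rewirings

We start by recording a winning strategy in a labelling. The numbers in our labels are a version of the signatures of Streett and Emerson [SE89]. It will be important that we allow them to be rational.

**Definition 3.1.**

(a) A *label* is a partial function $\ell:\Phi\to\mathbb Q^d$. For $\psi\in\operatorname{dom}\ell$, we write $\langle\ell,\psi\rangle\rhd\langle\ell',\chi\rangle$ if $\chi\in\operatorname{dom}\ell'$ and
$$\ell'(\chi)_i\le\ell(\psi)_i\qquad\text{for all odd } i\le\Omega(\psi),$$
where the inequality is strict if $i=\Omega(\psi)$.

(b) A *labelling* $\lambda$ assigns a label to each vertex. It is *consistent* if the following conditions hold for every vertex $v$ and every $\psi\in\operatorname{dom}\lambda(v)$.

- **(L1)** If $\psi$ is an atomic or negated atomic formula, it holds at $v$.
- **(L2)** We have $\langle\lambda(v),\psi\rangle\rhd\langle\lambda(v),\chi\rangle$ for both conjuncts $\chi$ if $\psi$ is a conjunction, for one disjunct if it is a disjunction, for the body if it is a fixed-point formula, and for the binding formula if it is a variable.
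- **(L3)** If $\psi=\langle\gamma\rangle_n\chi$, more than $n$ of the $\gamma$-neighbours $w$ of $v$ satisfy $\langle\lambda(v),\psi\rangle\rhd\langle\lambda(w),\chi\rangle$. If $\psi=[\gamma]_n\chi$, at most $n$ of them fail to do so.

**Lemma 3.2.** *Let $\mathfrak S$ be finite.*

*(a) If $\lambda$ is consistent and $\psi\in\operatorname{dom}\lambda(v)$, then Eve wins from $\langle v,\psi\rangle$.*

*(b) There is a consistent labelling $\lambda$ such that $\psi\in\operatorname{dom}\lambda(v)$ whenever Eve wins from $\langle v,\psi\rangle$.*

*Proof.* (a) By (L2) and (L3), Eve can play so that consecutive positions are related by $\rhd$. By (L1) she then wins all finite plays. Suppose that the least priority $i$ occurring infinitely often in such a play is odd. From some point on, the $i$-th component of $\lambda(v)(\psi)$ never increases, and it decreases infinitely often. This is impossible since $\lambda$ contains only finitely many numbers.

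(b) Fix a positional strategy that wins from all winning positions. For a winning position $\langle v,\psi\rangle$ and odd $i$, consider the plays from $\langle v,\psi\rangle$ that conform to this strategy. In each of them, count the positions of priority $i$ that come before every position of smaller priority. No position is counted twice, since otherwise Adam could repeat the part in between forever and win. Hence there is a largest count, which we take for $\lambda(v)(\psi)_i$. We set the even components to $0$. Every move permitted by the strategy then respects $\rhd$, so $\lambda$ is consistent. ∎

Only (L3) refers to other vertices, and it can be checked by reading the neighbours one at a time.

**Definition 3.3.**

(a) A *contact* is a pair $\langle c,\ell'\rangle$ of a non-empty colour and a label. The *contacts of* a vertex $v$ form the multiset that contains, for each neighbour $w$, the colour of $\langle v,w\rangle$ paired with $\lambda(w)$.

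(b) A *tally* for a label $\ell$ assigns to every formula $\psi=\langle\gamma\rangle_n\chi$ or $\psi=[\gamma]_n\chi$ in $\operatorname{dom}\ell$ a number in $\{0,\dots,n+1\}$. It is *final* if this number is $n+1$ for all formulae of the first form and at most $n$ for all those of the second.

(c) A contact $\langle c,\ell'\rangle$ *counts for* $\psi=\langle\gamma\rangle_n\chi$ if $c$ satisfies $\gamma$ and $\langle\ell,\psi\rangle\rhd\langle\ell',\chi\rangle$. It counts for $\psi=[\gamma]_n\chi$ if $c$ satisfies $\gamma$ and this relation fails. The tally $\tau\oplus\langle c,\ell'\rangle$ is obtained from $\tau$ by incrementing the entries for which the contact counts, up to the maximum $n+1$.

(d) The *tally of* a vertex is obtained by adding all its contacts, in any order, to the zero tally.

Thus (L3) holds at $v$ if, and only if, the tally of $v$ is final. Consequently, we may cut edges and join the ends in any way that preserves contacts. The next lemma says that the only obstacle to joining them is their number.

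**Lemma 3.4 (Rewiring).** *Let $\mathfrak U$ be a finite transition system with a labelling $\lambda$, and let every vertex $u$ be given a finite multiset $M(u)$ of contacts. Let $\#(\ell,c,\ell')$ be the total number of occurrences of $\langle c,\ell'\rangle$ in the multisets $M(u)$ with $\lambda(u)=\ell$. Suppose that all these numbers are even and that*
$$\#(\ell,c,\ell')=\#(\ell',c^-,\ell).$$
*Then we can take finitely many copies of $\mathfrak U$ and add edges between different copies such that the new contacts of every copy of $u$ are exactly $M(u)$.*

*Proof.* By assumption, we can divide the occurrences into pairs such that one of type $\langle\ell,c,\ell'\rangle$ is paired with one of type $\langle\ell',c^-,\ell\rangle$. (Evenness is needed when these two types coincide.) Number the pairs $1,\dots,h$. Suppose that the $j$-th pair consists of an occurrence in $M(u_j)$ with colour $c_j$ and one in $M(v_j)$ with colour $c_j^-$.

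Take copies $U\times\{i\}$, for $i\in\mathbb Z/(2h+1)\mathbb Z$. For all $i$ and $j$, join $\langle u_j,i\rangle$ to $\langle v_j,i+j\rangle$ with colour $c_j$. The residues $\pm1,\dots,\pm h$ are distinct and non-zero. Hence no pair of vertices is coloured twice, and the new neighbours of $\langle u,i\rangle$ correspond bijectively to the elements of $M(u)$. ∎

## 4. Ordered systems

To express the hypothesis of Lemma 3.4 we need one equation for every triple $\langle\ell,c,\ell'\rangle$. There are infinitely many such triples, but only finitely many up to order-preserving changes of the numbers.

We refer to the elements of $\mathbb Q$, when used as indices, as *atoms*. Let $G$ be the automorphism group of $\langle\mathbb Q,<\rangle$. For a finite set $F$ of atoms, $G_F$ is the subgroup fixing $F$ pointwise. A *gap* of $F$ is a maximal interval of $\mathbb Q$ disjoint from $F$.

**Definition 4.1.**

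(a) An *ordered system* has finitely many *row sorts* and *column sorts*, each with an arity. A *row* is a pair of a row sort and a strictly increasing tuple of atoms whose length is the arity of the sort. *Columns* are defined in the same way. The *width* of the system is the least $k\ge1$ bounding all arities.

(b) Let $V$ be the rational vector space whose basis is the set of rows. The system assigns to each column $p$ a *boundary* $\partial p\in V$. We require that only atoms of $p$ occur in $\partial p$ and that $\partial(gp)=g\,\partial p$, for all $g\in G$.

An ordered system is written down by listing the boundary of one column of each sort. Our algorithm will be recursive, and for this reason we need a slightly more general form of the question.

**Definition 4.2.**

(a) A *problem* is a triple $\Pi=\langle F,P,Z\rangle$, where $F$ is a finite set of atoms, $P$ and $Z$ are disjoint $G_F$-invariant sets of columns, and every column in $P$ contains all atoms of $F$.

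(b) A *solution* of $\Pi$ is a function $\alpha:P\cup Z\to\mathbb Q$ with finitely many non-zero values such that
$$\sum_p\alpha(p)\,\partial p=0\qquad\text{and}\qquad\alpha(p)\ge0\quad\text{for all }p\in P.$$

(c) The *support* of $\Pi$ is the set $\operatorname{supp}\Pi$ of all $p\in P$ with $\alpha(p)>0$ for some solution $\alpha$. The support of an ordered system is that of $\langle\emptyset,P,\emptyset\rangle$, where $P$ is the set of all columns.

The support is $G_F$-invariant. The $G_F$-orbit of an increasing tuple is determined by the point or gap of $F$ containing each entry. Hence every sort splits into at most $(2|F|+1)^k$ orbits, and invariant sets can be represented by finite lists.

**Remark.** Systems whose rows have arity one were studied by Hofman and Lasota [HL18], whose treatment of non-negative rational solutions uses continuous Petri nets. Systems indexed by tuples of unordered atoms are solved by Ghosh, Hofman, and Lasota [GHL23]. We need both tuples and the order.

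**Proposition 4.3.** *From a specification one can compute in exponential time an ordered system of polynomial width and a set of "initial" column sorts such that the specification has a finite model if, and only if, the support of the system contains a column of initial sort.*

*Proof.* We use two kinds of rows. A *state row* $[\ell,\tau,x]$ consists of a label, a tally for it, and an atom. An *edge row* $[\ell,c,\ell']$ consists of two labels and a non-empty colour. There are three kinds of columns.

- A *seed* consists of a transition system on at most $m$ vertices, a labelling $\lambda$ of it satisfying (L1) and (L2), and an atom $x$. Its boundary is $\sum_u[\lambda(u),\tau_u,x]$, where $\tau_u$ is the tally of $u$ in this transition system.
- A *step* consists of a state row $[\ell,\tau,x]$, a contact $\langle c,\ell'\rangle$, and an atom $y>x$. Its boundary is
$$[\ell,\tau\oplus\langle c,\ell'\rangle,y]-[\ell,\tau,x]+[\ell,c,\ell']-[\ell',c^-,\ell].$$
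- A *stop* consists of a state row $[\ell,\tau,x]$ with $\tau$ final. Its boundary is $-[\ell,\tau,x]$.

A seed is *initial* if it has vertices $\bar v$ such that $\delta(\bar v)$ holds and $\varphi_i\in\operatorname{dom}\lambda(v_i)$ for all $i$.

Each of these objects contains polynomially many rational numbers. We bring it into the form of Definition 4.1 by listing the distinct ones in increasing order and recording everything else in the sort. This gives exponentially many sorts. As $\rhd$ only compares numbers by size, the boundary commutes with $G$.

(⇒) Consider a finite model with a labelling as in Lemma 3.2 (b). Divide it into seeds with $x=0$. One is induced by $\{v_1,\dots,v_m\}$, and every other vertex forms a seed of its own. The first of these is initial. For each vertex, we read the neighbours outside its seed by consecutive steps, using the atoms $0,1,2,\dots$, and finish with a stop.

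In the sum of all these boundaries the state rows cancel. So do the edge rows, since every edge between two seeds is read once from either end. Hence we have a solution that uses an initial seed.

(⇐) Take a solution that is positive on an initial seed. By scaling, we may assume that its values are even integers, and we regard it as a multiset of columns. Let $\mathfrak U$ be the disjoint union of its seeds.

Every state row is produced, by vertices of $\mathfrak U$ and by steps, as often as it is consumed, by steps and by stops. Fix bijections witnessing this. They link the steps into chains, and no chain is a cycle because the last atom of the state row increases along it. Hence every vertex $u$ of $\mathfrak U$ starts a chain ending in a stop, and every step lies on exactly one such chain. Let $M(u)$ be the multiset of contacts read along the chain of $u$.

Since the edge rows cancel, Lemma 3.4 applies. In the resulting finite transition system every vertex has a final tally. Conditions (L1) and (L2) are inherited from the seeds. Thus the labelling is consistent. A copy of the initial seed is an induced substructure, so by Lemma 3.2 (a) we have a model. ∎

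## 5. Invariant orders

For a finite linear system, a column outside the support is detected by a linear functional. For ordered systems we cannot expect an invariant functional, but we do obtain an invariant order. The required form of Ramsey's Theorem is the following one.

**Theorem 5.1 (Pestov [Pes98]).** *Equip $G$ with the topology of pointwise convergence, where $\mathbb Q$ is discrete. Every continuous action of $G$ on a non-empty compact Hausdorff space has a fixed point.*

The same holds for $G_F$. This group is a product of finitely many copies of $G$, one for each gap, and each factor acts on the compact set of common fixed points of the preceding ones.

A *cone* is a non-empty subset of $V$ that is closed under addition and under multiplication by non-negative rationals.

**Lemma 5.2.** *Let $K$ be a $G_F$-invariant cone and $L:=K\cap-K$. There is a $G_F$-invariant cone $C\supseteq K$ with $C\cup-C=V$ and $C\cap-C=L$.*

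*Proof.* By Zorn's Lemma there is a maximal cone $C\supseteq K$ with $C\cap-C=L$. Suppose that $v\notin C\cup-C$. If $u+av=-(u'+a'v)$ with $u,u'\in C$ and $a,a'\ge0$, then $(a+a')v\in-C$. This forces $a=a'=0$ and $u\in L$. So we could add $v$ to $C$, contradicting maximality.

Hence the set of all cones $C\supseteq K$ with $C\cup-C=V$ and $C\cap-C=L$ is non-empty. It is a closed $G_F$-invariant subset of $\{0,1\}^V$. The action on this space is continuous since each vector involves only finitely many atoms. Any fixed point is as desired. ∎

Next we show that an invariant preorder on one orbit is governed by a single coordinate. This is a variant of the known canonical Ramsey theorems for orderings of tuples (see, e.g., [FG93]). An *oriented gap* $\langle I,\sqsubset\rangle$ is a gap together with its usual order or the reverse one. We denote the $i$-th atom of a column $p$ by $x_i(p)$.

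**Lemma 5.3.** *Let $\preceq$ be a $G_F$-invariant total preorder on a $G_F$-orbit $O$ of columns, and suppose that it has more than one class. There are an index $i$ and an oriented gap $\langle I,\sqsubset\rangle$ such that $x_i$ maps $O$ onto $I$ and*
$$x_i(p)\sqsubset x_i(q)\quad\text{implies}\quad p\prec q,\qquad\text{for all }p,q\in O.$$

*Proof.* Omitting the atoms in $F$, we identify $O$ with the set of increasing tuples whose $j$-th entry lies in a prescribed gap $I_j$. Call $\bar x$ and $\bar y$ *close* if $\max\{x_j,y_j\}<\min\{x_{j+1},y_{j+1}\}$ for all $j$. The orbit of a close pair is determined by the signs of the differences $y_j-x_j$. Hence these signs determine how $\bar x$ and $\bar y$ compare. All changes below are between close tuples.

Call a coordinate *idle* if changing it alone preserves the class. Subdividing the line segment between two tuples of $O$ gives a chain of close tuples. Therefore, not all coordinates are idle. If $j$ is not idle, changing it in one direction is a strict increase. We call such a change *good* and the opposite one *bad*.

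For distinct non-idle $i$ and $j$, say that $i$ *beats* $j$ if a good change of $i$ together with a bad change of $j$ is a strict increase. Such a combined change cannot preserve the class, since a further small good change of $i$ would then give a strict increase with the same signs. If it is a strict decrease, reversing it shows that $j$ beats $i$. So exactly one of the two beats the other.

This relation is transitive. If $i$ beats $j$ and $j$ beats $l$, perform the two changes in succession such that the second restores coordinate $j$. It follows that some $i$ beats all other non-idle coordinates. Orient $I_i$ in the good direction.

Let $\bar x$ and $\bar y$ be close with $x_i\sqsubset y_i$. We can pass from $\bar x$ to $\bar y$ by changes each of which combines a good change of $i$ with a change of at most one other coordinate. Each is a strict increase, so $\bar x\prec\bar y$. The general case follows by subdividing the segment from $\bar x$ to $\bar y$. ∎

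The last lemma replaces averaging over the group. The *orbit sums* of a vector are the sums of its coefficients over the $G_F$-orbits of rows. Note that the weights in the lemma may be negative.

**Lemma 5.4.** *If all orbit sums of $u\in V$ vanish, there are $g_1,\dots,g_r\in G_F$ and $a_1,\dots,a_r\in\mathbb Q$ with*
$$\sum_ja_j=1\qquad\text{and}\qquad\sum_ja_j\,g_ju=0.$$

*Proof.* Fix a gap $I$. Let $T_n$ be the vector space whose basis consists of the increasing $n$-tuples in $I$. For $1\le i\le n$, let $d_i:T_n\to T_{n-1}$ delete the $i$-th entry. Then $d_jd_i=d_{i-1}d_j$ for $j<i$. We construct vectors $w_n\in T_n$ such that $w_0$ is the empty tuple and
$$d_iw_n=w_{n-1}\qquad\text{for all }1\le i\le n.$$
The construction imitates the filling of horns in a simplicial group.

Given $w_0,\dots,w_{n-1}$, we start with $w:=0$ and treat $i=1,\dots,n$ in turn. Suppose that $d_jw=w_{n-1}$ for all $j<i$, and set $z:=w_{n-1}-d_iw$. For $j<i$, we have
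$$d_jz=d_jw_{n-1}-d_{i-1}d_jw=w_{n-2}-w_{n-2}=0.$$

We extend every tuple of $z$ by one entry to obtain a vector $z'\in T_n$. If $i<n$, choose for every atom $x$ of $z$ an atom $x^-\in I$ below $x$ and above all smaller atoms of $z$. In each tuple, insert $x^-$ in front of the $i$-th entry $x$. If $i=n$, append to each tuple one fixed atom of $I$ above all atoms of $z$.

Then $d_iz'=z$. For $j<i$, the inserted atom does not depend on the $j$-th entry, so $d_jz'$ is the image of $d_jz=0$ under a linear map. Hence $d_j(w+z')=w_{n-1}$ for all $j\le i$, and we continue with $w+z'$. This completes the construction.

It follows that the projection of $w_n$ to any $l$ of its positions is $w_l$. In particular, the coefficients of $w_n$ sum to $1$.

Now suppose that $u$ contains $n(I)$ atoms from the gap $I$. Choose, for every gap, one tuple occurring in the corresponding vector $w_{n(I)}$. For each such choice, fix some $g_j\in G_F$ mapping the atoms of $u$ in each gap to the chosen tuple, and let $a_j$ be the product of the coefficients of these tuples. Then $\sum_ja_j=1$.

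For a row $\rho$ of $u$, the vector $\sum_ja_jg_j\rho$ depends only on the sort of $\rho$, its atoms in $F$, and the number of its atoms in each gap. That is, it depends only on the orbit of $\rho$. Since all orbit sums of $u$ vanish, so does $\sum_ja_jg_ju$. ∎

## 6. Computing supports

We compute the support by deleting columns that fail one of two tests. The first test ignores the order. The second one inspects an extreme atom of a hypothetical solution. A similar alternation occurs in the algorithm of Fraca and Haddad [FH15] for continuous Petri nets.

**Definition 6.1.** Let $\Pi=\langle F,P,Z\rangle$ be a problem. Choose a column $p_O$ from every $G_F$-orbit $O\subseteq P\cup Z$. The *collapse* of $\Pi$ is the finite linear system in variables $\alpha_O$ stating that $\alpha_O\ge0$ for $O\subseteq P$, and that all orbit sums of $\sum_O\alpha_O\,\partial p_O$ vanish. An orbit $O\subseteq P$ is *unbalanced* if $\alpha_O=0$ in every solution of the collapse.

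The collapse does not depend on the choice of the columns $p_O$. The unbalanced orbits can be found by linear programming.

**Definition 6.2.** Let $\langle I,\sqsubset\rangle$ be an oriented gap of $F$, extended by a new least element $\bot$.

(a) A *cut* of $\Pi$ is a function $\kappa:P\to I\cup\{\bot\}$ that commutes with $G_F$ and such that $\kappa(p)$ is either $\bot$ or an atom of $p$. It is *trivial* if its only value is $\bot$.

(b) For $\theta\in I$, we define the problem
$$\Pi[\kappa,\theta]:=\bigl\langle F\cup\{\theta\},\ \{p\in P\mid\kappa(p)=\theta\},\ Z\cup\{p\in P\mid\kappa(p)\sqsubset\theta\}\bigr\rangle .$$

(c) The cut is *blocking* if $\Pi[\kappa,\theta]$ has empty support. As $G_F$ is transitive on $I$, this does not depend on $\theta$.

**Example.** Consider rows $[x]$, columns $p_x$ with boundary $[x]$, and columns $q_{xy}$, for $x<y$, with boundary $[y]-[x]$. The orbit of the $p_x$ is unbalanced, that of the $q_{xy}$ is not. After deleting the former, the cut $\kappa(q_{xy}):=y$ is blocking, since no column of $\Pi[\kappa,\theta]$ can cancel the row $[\theta]$. These are the two kinds of obstruction we met in Section 2.

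**Lemma 6.3.** *The support of $\Pi$ contains no column from an unbalanced orbit, and no column $p$ with $\kappa(p)\ne\bot$ for a blocking cut $\kappa$.*

*Proof.* Summing a solution of $\Pi$ over each orbit gives a solution of the collapse. This proves the first claim.

For the second, suppose that a solution $\alpha$ is positive on some $p\in P$ with $\kappa(p)\neq\bot$. Choose such a $p$ for which $\theta:=\kappa(p)$ is $\sqsubset$-maximal. Then $\alpha$ is a solution of $\Pi[\kappa,\theta]$ and $p$ belongs to the support of this problem. So $\kappa$ is not blocking. ∎

The main point is that there are no other obstructions.

**Proposition 6.4.** *If $\operatorname{supp}\Pi\ne P$, then $\Pi$ has an unbalanced orbit or a non-trivial blocking cut.*

*Proof.* Let $K$ be the cone generated by the vectors $\partial p$, for $p\in P$, and $\pm\partial p$, for $p\in Z$. Set $L:=K\cap-K$. A column $p\in P$ lies in the support if, and only if, $-\partial p\in K$, that is, $\partial p\in L$.

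Let $C$ be the cone from Lemma 5.2. We write $u\le v$ if $v-u\in C$, and $u<v$ if in addition $v-u\notin L$. This is a $G_F$-invariant total preorder on $V$. Set $P^+:=P\setminus\operatorname{supp}\Pi$. Then $\partial p>0$ for $p\in P^+$, while $\partial p\in L$ for all other columns in $P\cup Z$.

We compare the columns of $P^+$ by order of magnitude:
$$p\preceq q\quad:\text{iff}\quad\partial p\le n\,\partial q\quad\text{for some }n<\omega .$$
This is an invariant total preorder, and $p\prec q$ means that $n\,\partial p<\partial q$ for all $n$. As $P^+$ consists of finitely many orbits, one of them, say $O$, is cofinal. We distinguish two cases.

**(i)** Suppose that all elements of $O$ are equivalent. We show that $O$ is unbalanced.

Fix $q\in O$ and let $W$ be the span of the boundaries of $P\cup Z$. By cofinality, every $u\in W$ lies between two multiples of $\partial q$. Hence
$$f(u):=\inf\{a\in\mathbb Q\mid u\le a\,\partial q\}$$
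defines a monotone $\mathbb Q$-linear map $f:W\to\mathbb R$ with $f(\partial q)=1$.

We claim that $f$ is $G_F$-invariant. Set $e(g):=f(g\,\partial q)$, which is positive since $q\preceq gq$. If $a\,\partial q\le u\le b\,\partial q$, then $a\,g\partial q\le gu\le b\,g\partial q$. Therefore
$$f(gu)=e(g)f(u).$$
In particular, $e$ is a homomorphism into the multiplicative group of positive reals, and $f$ is invariant under the stabiliser of $q$. This stabiliser has finitely many orbits on $O$, so $e$ has finite range. A finite subgroup of the positive reals is trivial, which proves the claim.

Suppose that the collapse has a solution with $\alpha_O>0$, and let $u:=\sum_{O'}\alpha_{O'}\,\partial p_{O'}$. Since $f$ is non-negative on the boundaries of $P$, zero on those of $Z$, and equal to $1$ on those of $O$, we have $f(u)>0$. But all orbit sums of $u$ vanish. By Lemma 5.4,
$$f(u)=\sum_ja_jf(g_ju)=f\Bigl(\sum_ja_jg_ju\Bigr)=0,$$
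which is a contradiction.

**(ii)** Otherwise, take $i$ and $\langle I,\sqsubset\rangle$ as in Lemma 5.3. For $p\in P^+$, set
$$B(p):=\{\theta\in I\mid p\prec q\text{ for all }q\in O\text{ with }x_i(q)=\theta\}.$$
This set is upwards closed with respect to $\sqsubset$, and it is non-empty by cofinality. It is also invariant under the stabiliser of $p$. Hence either $B(p)=I$, or its $\sqsubset$-infimum is an atom of $p$ in $I$.

Let $\kappa(p):=\bot$ in the first case, and let $\kappa(p)$ be this atom in the second. For $p\in P\setminus P^+$, set $\kappa(p):=\bot$. Then $\kappa$ is a cut. It is non-trivial since $\kappa(q)=x_i(q)$ for $q\in O$.

For $p,p'\in P^+$, we have
$$\kappa(p')\sqsubset\kappa(p)\quad\text{implies}\quad p'\prec p.$$
To see this, choose $\kappa(p')\sqsubset\theta'\sqsubset\theta\sqsubset\kappa(p)$. As $\theta\notin B(p)$, there is some $q\in O$ with $x_i(q)=\theta$ and $q\preceq p$. For any $q'\in O$ with $x_i(q')=\theta'$, it follows that $p'\prec q'\prec q\preceq p$.

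Suppose that $\alpha$ is a solution of $\Pi[\kappa,\theta]$ with $\alpha(p)>0$ and $\kappa(p)=\theta$. In the sum $\sum_{p'}\alpha(p')\,\partial p'$, the columns with $\kappa(p')=\theta$ contribute at least $\alpha(p)\,\partial p$. Every other column satisfies $\partial p'\in L$ or $p'\prec p$. So these finitely many columns together contribute more than $-\alpha(p)\,\partial p$. The sum is therefore strictly positive, although it should be zero. Hence $\kappa$ is blocking. ∎

For decidability it would suffice to try all cuts. To obtain the optimal complexity, we observe that there is a greatest blocking one.

**Lemma 6.5.** *For every oriented gap there is a pointwise greatest blocking cut. If the width is $k$ and $P$ has at most $M$ orbits, this cut can be found by computing the supports of at most $kM+1$ problems $\Pi[\kappa,\theta]$.*

*Proof.* Fix $\theta\in I$. We start with the cut $\kappa$ that maps each column to its $\sqsubset$-greatest atom in $I$, or to $\bot$ if there is none. As long as the support of $\Pi[\kappa,\theta]$ contains some column $p$, we lower $\kappa$ on the $G_F$-orbit of $p$ to the next possible value. After at most $kM$ such steps we reach a blocking cut.

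Let $\kappa'$ be any blocking cut. We show that $\kappa'\sqsubseteq\kappa$ holds throughout. Suppose that it holds before a step, and let $\alpha$ be a solution of $\Pi[\kappa,\theta]$ with $\alpha(p)>0$. Every column of $P$ used by $\alpha$ has $\kappa'$-value at most $\theta$. Those with $\kappa'$-value $\theta$ also have $\kappa$-value $\theta$, and therefore a non-negative coefficient. So $\alpha$ is a solution of $\Pi[\kappa',\theta]$.

As $\kappa'$ is blocking, it follows that $\kappa'(p)\sqsubset\theta=\kappa(p)$. Since cuts commute with $G_F$, the inequality is strict on the whole orbit of $p$. Hence the step preserves $\kappa'\sqsubseteq\kappa$. ∎

**Theorem 6.6.** *The support of an ordered system of size $N$ and width $k$ can be computed in time $\bigl(N(2k+1)^k\bigr)^{O(k)}$.*

*Proof.* We compute the support of a problem $\langle F,P,Z\rangle$ as follows. If $P$ is empty, we return it. Otherwise, we find the unbalanced orbits and, for each oriented gap, the greatest blocking cut. The supports needed in Lemma 6.5 are computed recursively. We delete from $P$ all columns excluded by Lemma 6.3. This is repeated until nothing is deleted, and then we return $P$.

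Deletions do not change the support. By Proposition 6.4, the set returned is equal to it.

Each recursive call adds an atom to $F$. If $P\neq\emptyset$, then $|F|\le k$, since the columns of $P$ contain $F$. So the recursion has depth at most $k+1$, and each problem with $P\ne\emptyset$ has at most $M:=N(2k+1)^k$ orbits of rows and columns. One call has at most $M+1$ rounds. Each round solves at most $M$ linear programs of size polynomial in $M$ and makes at most $2(k+1)(kM+1)$ recursive calls. The bound follows. ∎

## 7. Finite models and periodic trees

**Theorem 7.1.** *The Finite Satisfiability Problem is ExpTime-complete.*

*Proof.* The ordered system from Proposition 4.3 has exponential size and polynomial width. By Theorem 6.6, we can compute its support in exponential time. The lower bound already holds for propositional dynamic logic, which has the finite model property and an ExpTime-hard satisfiability problem [FL79]. ∎

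The description logic ZIQ of [CEO09] has inverse roles, safe boolean combinations of roles, counting over such combinations, self-loops, role inclusions, and regular role expressions.

**Corollary 7.2.** *Finite satisfiability of ZIQ knowledge bases is ExpTime-complete.*

*Proof.* A safe combination of roles holds only between neighbours, so it is a guard. The usual translation of regular expressions into fixed points turns each concept into a formula with linearly many distinct subformulae.

An inclusion of roles $\gamma\sqsubseteq\gamma'$ becomes $[\gamma\wedge\neg\gamma']_0\mathrm{false}$. Let $\psi$ be the conjunction of the translated role and concept inclusions. We may assume that there is at least one individual name. For the $i$-th name, let $\varphi_i$ be the conjunction of $\Box^*\psi$ with the concepts asserted of it. The remaining assertions form the formula $\delta$.

Every model of the knowledge base satisfies this specification. Conversely, a model of the specification becomes one of the knowledge base when we restrict it to the components of the named vertices. The lower bound is as above. ∎

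By the reduction in [BK22], it follows that finite entailment of conjunctive queries in ZIQ is decidable as well.

Finally, we return to trees. Every non-empty regular language contains a regular tree, a fact that is studied in [Blu26] under the name of denseness. For labellings of a free group there is a stronger natural notion of finite presentation.

**Definition 7.3.** Let $H$ be the free group on a finite set $A$. We regard a function $t:H\to\Sigma$, for a finite alphabet $\Sigma$, as a labelled tree with root $1$ and an $a$-edge from $w$ to $wa$, for every $a\in A$. It is *periodic* if there are a finite set $S$ with a right action of $H$, an element $s\in S$, and a function $\sigma:S\to\Sigma$ such that $t(w)=\sigma(s\cdot w)$ for all $w\in H$.

Periodic trees are not dense. For instance, if $A\neq\emptyset$, no periodic tree contains a given letter exactly once. For sets of trees defined by local constraints, the existence of a periodic element was characterised by Piantadosi [Pia08]. We can now treat all regular languages.

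**Corollary 7.4.** *It is decidable whether a formula of monadic second-order logic holds in some periodic tree.*

*Proof.* Translate the formula into a parity automaton on the tree of reduced words whose states record the last letter read. If $t$ is given by $S$, $s$, and $\sigma$, the acceptance game on $t$ is the unravelling of a finite game. Its positions combine elements of $S$ with states, and a move in direction $r$ applies $r$ to the element of $S$. By [EJ91], the set of elements from which this game is won is defined by a formula $\psi$ of the μ-calculus that can be computed from the automaton.

Let $\chi$ state that the current vertex carries exactly one letter and, for every role $r$, satisfies $\langle r\rangle_0\mathrm{true}\wedge[r]_1\mathrm{false}$. The finite connected models of $\Box^*\chi$ are precisely the finite $\Sigma$-labelled sets with a transitive action of $H$. So it remains to apply Theorem 7.1 to $\psi\wedge\Box^*\chi$. ∎

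## 8. Conclusion

We have shown that converse, counting, and fixed points together make finite satisfiability no harder than satisfiability for the ordinary μ-calculus. Rewiring removes the graph from the problem and leaves only linear equations over ordered labels. Ramsey's Theorem then shows that a column can be excluded for just two reasons: a failure of counting, or an obstruction at an extreme atom.

Two questions remain.

- The proof of Proposition 6.4 uses compactness and does not construct a solution. A finite model can be found by search once it is known to exist, but we have obtained no explicit bound on its size.
- We have used throughout that a solution can be scaled and a model copied. This is no longer possible with nominals. For the full calculus these make satisfiability undecidable [BP04], and our method says nothing about finite satisfiability for the extension of ZIQ by nominals.
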